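\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Piercing and fractional Goodman--Pollack--Wenger theorems]{Piercing and fractional versions of the real and complex Goodman--Pollack--Wenger theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Goodman--Pollack--Wenger theorem, its complex analogue by McGinnis, and their extension by McGinnis and Sadovek characterize the finite families of compact convex sets that are met by a single $k$-flat. The condition is that every $N+1$ of the sets are dependency-consistent with a fixed point configuration, where $N$ is the real dimension of the space of $k$-flats. We extend this to several flats. If among every $p$ sets some $N+1$ are consistent, then a bounded number of $k$-flats meet all the sets, and a condition of this form is also necessary. We also determine the maximum number of consistent subfamilies of each size when no $k$-flat meets more than $t$ sets, which gives an optimal fractional theorem. Both results hold for all $0\le k<d$, in $\R^d$ and in $\C^d$.
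\end{abstract}

\maketitle

\section{Introduction}

By Helly's theorem, one can decide whether finitely many convex sets in $\R^d$ share a point by inspecting $d+1$ of them at a time. No such test exists for a \emph{$k$-transversal}, that is, a $k$-flat meeting all the sets, when $0<k<d$. Hadwiger \cite{Had57} recovered a local test for lines meeting disjoint sets in the plane by taking the order of the sets into account. Goodman, Pollack and Wenger \cite{GP88,Wen90,PW90} extended it to hyperplanes, with a point configuration in place of the order.

In 2023, McGinnis \cite{McG23} introduced dependency-consistency and used it to characterize the families in $\C^d$ that have a complex hyperplane transversal. McGinnis and Sadovek \cite{MS24} then treated real and complex $k$-transversals for every $k$. Sadovek \cite{Sad26} proved colorful and matroidal versions of their theorem, and Sober\'on \cite{Sob26} replaced the matroids by selection structures. In each of these results, all subfamilies of a prescribed kind must be consistent, and the conclusion concerns one flat.

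For points, much weaker hypotheses are known to be useful. Kalai \cite{Kal84} and Eckhoff \cite{Eck85} found exactly how many intersecting $(d+1)$-tuples force a point in more than $t$ sets, and Alon and Kleitman proved the $(p,q)$-theorem.

\begin{theorem}[Alon--Kleitman \cite{AK92}]\label{thm:AK}
For $p\ge q\ge d+1$ there is a constant $c$ with the following property. If a finite family of nonempty convex sets in $\R^d$ has $q$ members with a common point among every $p$ members, then it can be pierced by $c$ points.
\end{theorem}

Alon and Kalai \cite{AK95} proved the same for real hyperplanes. For lines in $\R^3$, however, both the fractional theorem and the $(p,q)$-theorem fail: there are arbitrarily large families in which every $q$ sets have a line transversal and no $q+4$ do \cite{AKMM02}. Weak $\varepsilon$-nets, on which the proof of Theorem \ref{thm:AK} rests, do not exist for lines either \cite{CGH24}. Positive results for flats of intermediate dimension restrict the sets, for instance to be fat \cite{JP23} or to be in special position relative to fixed anchor sets \cite{SY26}.

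We show that dependency-consistency restores both theorems for arbitrary compact convex sets and flats of every dimension. In the setting of \cite{McG23}, our results read as follows. Let $n$ compact convex sets in $\C^d$ be labeled by points of $\C^{d-1}$.
\begin{itemize}
\item If among every $p$ sets some $2d+1$ are consistent, then a number of complex hyperplanes depending only on $p$ and $d$ meet all the sets.
\item If a fraction $\alpha$ of the $(2d+1)$-tuples are consistent, then one complex hyperplane meets at least $(1-(1-\alpha)^{1/(2d+1)})n$ sets.
\end{itemize}
The number $2d+1$ and the coefficient of $n$ are best possible. McGinnis's theorem is the case $\alpha=1$. The general statements are in Section \ref{sec:main}.

\section{Dependency-consistency revisited}\label{sec:revisited}

We recall the condition of \cite{McG23,MS24} in matrix form, and then isolate the consequence of it that our proofs use. Fix $\K\in\{\R,\C\}$ and $0\le k<d$, and put
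\[
m=d-k,\qquad N=(k+1)(d-k)\dim_\R\K .
\]
Flats and affine maps are taken over $\K$. Throughout, $\F$ is a finite family of nonempty compact convex sets in $\K^d$, with repetitions allowed. (The nearest-point arguments of \cite{McG23,MS24} use compactness as well.) For $\G\subset\F$, let $\tau(\G)$ be the least number of $k$-flats whose union meets every member of $\G$. The function $\tau$ is monotone and subadditive, and $\tau(\G)\le|\G|$. Vectors are columns, and $\widehat x$ denotes $x$ with a last coordinate $1$ appended.

\begin{definition}[\cite{McG23,MS24}]\label{def:consistent}
Let $\phi:\F\to\K^k$. A subfamily $\G\subset\F$ is \emph{consistent} (with $\phi$) if, whenever vectors $a_F\in\K^m$, not all zero, satisfy
\[
\sum_{F\in\G}a_F\,\widehat{\phi(F)}^{\top}=0,
\]
there are real numbers $r_F\ge0$ and points $x_F\in F$ such that the vectors $r_Fa_F$ are not all zero and
\[
\sum_{F\in\G}r_Fa_F\,\widehat{x}_F^{\top}=0.
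\]
\end{definition}

The $m$ rows of the first equation are affine dependences of the points $\phi(F)$. Subfamilies of a consistent family are consistent, since we may extend the $a_F$ by zeros. Taking $r_F=1$ shows that
\begin{equation}\label{eq:affine}
\text{$\G$ is consistent if an affine map $\psi$ has $\psi(\phi(F))\in F$ for all $F\in\G$.}
\end{equation}

\begin{theorem}[McGinnis--Sadovek \cite{MS24}]\label{thm:MS}
The family $\F$ has a $k$-transversal if and only if, for some $\phi:\F\to\K^k$, all subfamilies of size at most $N+1$ are consistent.
\end{theorem}

For $k=d-1$, this is the Goodman--Pollack--Wenger theorem when $\K=\R$ and the main theorem of \cite{McG23} when $\K=\C$. We will not use Theorem \ref{thm:MS}, but we will use the last step of its proof, in the following form.

\begin{lemma}\label{lem:witness}
Let $F_0,\dots,F_N\in\F$, not necessarily distinct. Let $U$ be an $m\times(d+1)$ matrix over $\K$, and let $a_j\in\K^m$ satisfy $\re(a_j^\top U\widehat x)>0$ for all $x\in F_j$. If the convex hull of the matrices $a_j\widehat{\phi(F_j)}^\top$ contains $0$, then $\{F_0,\dots,F_N\}$ is inconsistent.
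\end{lemma}

\begin{proof}
Write $0$ as a convex combination with coefficients $\lambda_j$, and put $a_F=\sum_{j:F_j=F}\lambda_ja_j$. For each $F$, either all these $\lambda_j$ vanish and $a_F=0$, or $\re(a_F^\top U\widehat x)>0$ on $F$. The second case occurs at least once. If the family were consistent, we would obtain $r_F$ and $x_F$ as in Definition \ref{def:consistent}. The functional $Z\mapsto\re\sum_{i,l}U_{il}Z_{il}$ would then give
\[
\sum_F r_F\re(a_F^\top U\widehat x_F)=0 .
\]
But every term with $r_Fa_F\ne0$ is positive, there is such a term, and the other terms vanish.
\end{proof}

\section{Main results}\label{sec:main}

We weaken the condition of Theorem \ref{thm:MS} as follows.

\begin{definition}
Let $p\ge N+1$. The family $\F$ is \emph{$p$-consistent} if there is a map $\phi:\F\to\K^k$ such that every $p$ members of $\F$ include $N+1$ that form a consistent subfamily.
\end{definition}

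\begin{remark}
The abstract fractional and $(p,q)$-theorems for Leray complexes \cite{AKMM02,McG26} do not apply to the complex of consistent subfamilies. For example, let $\K=\R$, $d=2$, $k=1$, and label $2s$ collinear points by $2,1,4,3,\dots,2s,2s-1$ in order. The consistent subfamilies are those on which the labels are monotone. They form the boundary of an $s$-dimensional cross-polytope together with $s$ further edges, so the Leray number is unbounded.
\end{remark}

Our topological tools are the Borsuk--Ulam theorem, which gives a zero of every continuous odd map $S^{N-1}\to\R^{N-1}$, and the following standard fact.

\begin{theorem}[Parity of zeros]\label{thm:parity}
Let a finite group $\Gamma$ act freely and smoothly on a closed $N$-manifold $M$, and linearly on $\R^N$. Let $f:M\to\R^N$ be a continuous equivariant map that is a local homeomorphism at each of its zeros. Then the parity of the number of orbits of zeros does not depend on $f$.
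\end{theorem}

Indeed, $f$ is a section of the bundle $M\times_\Gamma\R^N\to M/\Gamma$, and each zero of this section contributes $1$ to the pullback of the mod $2$ Thom class. The parity is therefore the value of the top Stiefel--Whitney class on $[M/\Gamma]$; see \cite{MS74}.

We can now state the main theorem. It says that the least $p$ for which $\F$ is $p$-consistent and the number $\tau(\F)$ are bounded in terms of each other.

\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $C=C(d,k,\K)$ such that every $p$-consistent family $\F$ in $\K^d$ satisfies
\[
\tau(\F)<p\,C^{\binom{p-1}{N}}.
\]
Conversely, if $\tau(\F)\le s$ for an integer $s\ge1$, then $\F$ is $(Ns+1)$-consistent. No bound on $\tau(\F)$ follows from the consistency of all subfamilies of size $N$.
\end{theorem}

The bound has a matroidal version. For a partition matroid it gives a colorful $(p,q)$-theorem; for points, such a theorem is due to B\'ar\'any, Fodor, Montejano, Oliveros and P\'or \cite{BFMOP14}.

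\begin{theorem}\label{thm:matroid}
Let $p\ge N+1$, let $\phi:\F\to\K^k$, and fix a matroid on $\F$ in which every independent set of size $p$ contains a consistent subfamily of size $N+1$. Then there is $\mathcal S\subset\F$ of rank less than $p$ such that
\[
\tau(\F\setminus\mathcal S)<C^{(p+1)\binom{p-1}{N}}.
\]
\end{theorem}

When $p=N+1$, one flat suffices by \cite{Sad26}; the new content is the range $p>N+1$. For a single flat we obtain an exact result.

\begin{theorem}\label{thm:count}
Let $\phi:\F\to\K^k$ be arbitrary and let $n=|\F|$.
\begin{enumerate}
\item[(a)] Suppose that no $k$-flat meets more than $t$ members of $\F$, where $N\le t\le n$. Then for each $j\ge N+1$, the number of consistent subfamilies of size $j$ is at most
\[
\sum_{i=0}^{N}\binom{n-t+N}{i}\binom{t-N}{j-i}.
\]
For all such $n$ and $t$, some $\F$ and $\phi$ attain this bound for all $j$ at once.
\item[(b)] Suppose that $\F=\F_0\sqcup\dots\sqcup\F_N$, and that every $k$-flat misses at least $c_i$ members of $\F_i$ for each $i$. Then at least $c_0c_1\cdots c_N$ of the subfamilies with exactly one member in each $\F_i$ are inconsistent.
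\end{enumerate}
\end{theorem}

For $j=N+1$, part (a) gives at least $\binom{n-t+N}{N+1}$ inconsistent subfamilies. If $n>N$, the case $t=n-1$ is the nontrivial direction of Theorem \ref{thm:MS}. In general,
\[
\binom{n-t+N}{N+1}\ge\Big(1-\frac tn\Big)^{N+1}\binom n{N+1},
\]
and for $t=N$ there are no consistent $(N+1)$-tuples. Hence, \emph{if a fraction $\alpha>0$ of the $(N+1)$-tuples are consistent, then some $k$-flat meets at least}
\[
\big(1-(1-\alpha)^{1/(N+1)}\big)\,n
\]
\emph{members of $\F$.} The equality case of (a), with $n\to\infty$, shows that this coefficient is optimal. Part (b) with all $c_i=1$ is Sadovek's colorful theorem \cite{Sad26}.

\begin{remark}
For $k=0$, Theorem \ref{thm:main} gives another proof of Theorem \ref{thm:AK}, Theorem \ref{thm:count}(a) is the Kalai--Eckhoff theorem, and Theorem \ref{thm:count}(b) is the optimal colorful fractional Helly theorem of Bulavka, Goodarzi and Tancer \cite{BGT20}. For real hyperplanes, the boundedness in Theorem \ref{thm:main} also follows from \cite{AK95}. To our knowledge, the other cases of these two theorems are new. For points, the known bounds on $\tau$ are polynomial in $p$. We do not know whether this holds in general.
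\end{remark}

\subsection{A labeling lemma}

All three theorems rest on a statement of Sperner type. The test vectors in its proof come from \cite{PW90,McG23,MS24}. The parity argument is a variant of the Borsuk--Ulam theorems for Stiefel manifolds in \cite{CCFH20,SS24}, and the coloring of a barycentric subdivision is as in \cite{Su99}.

An indexed collection of vectors in $\R^N$ is in \emph{general position} if any $N$ or fewer of them are linearly independent.

\begin{proposition}\label{prop:label}
There is a constant $D=D(d,k,\K)$ such that, for every $\F$ and $\phi$, one can find
\begin{itemize}
\item a finite pure $N$-dimensional simplicial complex $\Delta$ in which each vertex lies in at most $D$ facets, with a coloring of the vertices by $0,\dots,N$ in which every facet has all colors;
\item for each vertex $v$, a list $\LL(v)\subset\F$ such that $\F\setminus\LL(v)$ has a $k$-transversal;
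\item for each facet $\sigma$, vectors $z_\sigma(v,F)\in\R^N$ in general position, indexed by $v\in\sigma$ and $F\in\LL(v)$,
\end{itemize}
with the following properties. Call a choice of sets $F_v\in\LL(v)$, $v\in\sigma$, \emph{full on $\sigma$} if $0\in\conv\{z_\sigma(v,F_v):v\in\sigma\}$.
\begin{enumerate}
\item[(i)] The sets of a full choice form an inconsistent subfamily.
\item[(ii)] If a set $F_v\in\LL(v)$ is chosen at every vertex of $\Delta$, then the choice is full on an odd number of facets.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The parameter space.} Let $M$ be the set of $m\times(d+1)$ matrices $U=(U'\mid U'')$ over $\K$ with orthonormal rows in which the $m\times m$ block $U''$ is lower triangular with real diagonal. Row $i$ lies in $\K^{k+i}\times\R\times\{0\}$, and the earlier rows lie in $\K^{k+i}\times\{0\}$. Given the earlier rows, row $i$ therefore ranges over a sphere of dimension $(k+1)\dim_\R\K$. Thus $M$ is an iterated sphere bundle, and so a closed smooth $N$-manifold.

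The group $\Gamma=\{\pm1\}^m$ acts by changing the signs of rows. It acts freely on $M$, and linearly on the space of $m\times(k+1)$ matrices, which we identify with $\R^N$. Consider the equivariant map $U\mapsto U'$. At a zero, $U''$ is unitary and triangular with real diagonal, so the zeros form the single orbit of $(0\mid I)$. A tangent vector at $(0\mid I)$ in the kernel of the differential has the form $(0\mid Z)$, where $Z+Z^*=0$ and $Z$ is lower triangular with real diagonal. This forces $Z=0$. Hence the parity in Theorem \ref{thm:parity} is odd.

\emph{Two constants.} For $F\in\F$, let $h_F(U)=\min_{x\in F}|U\widehat x|$. This function is continuous and $\Gamma$-invariant. The set $\{x:U\widehat x=0\}$ is empty or a $k$-flat. So if $\G\subset\F$ has no $k$-transversal, then $\max_{F\in\G}h_F$ is positive on $M$. By compactness there is $\rho>0$ such that, for each $U\in M$, the complement in $\F$ of
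\[
\LL(U)=\{F\in\F:h_F(U)\ge\rho\}
\]
has a $k$-transversal. Define the compact set
\[
W_F=\{(U,a)\in M\times\K^m:\ |a|=1,\ \re(a^\top U\widehat x)\ge\rho\text{ for all }x\in F\}.
\]
It is invariant under the diagonal action of $\Gamma$. If $F\in\LL(U)$ and $w$ is the point of the convex set $\{U\widehat x:x\in F\}$ nearest to $0$, then $(U,\overline w/|w|)\in W_F$.

Suppose that $\{F_0,\dots,F_N\}$ is consistent, with repetitions allowed. By Lemma \ref{lem:witness}, the continuous function
\begin{equation}\label{eq:gap}
\max_j|U_j-U_0|+\dist\Big(0,\conv\big\{a_j\widehat{\phi(F_j)}^\top:0\le j\le N\big\}\Big)
\end{equation}
of $(U_j,a_j)_j$ has no zero on $W_{F_0}\times\dots\times W_{F_N}$. There are finitely many such tuples, so we can choose $\eta>0$ such that \eqref{eq:gap} exceeds $2\eta$ on all these products.

\emph{The complex.} Fix, independently of $\F$, a triangulation of $M/\Gamma$ with ordered vertices. Its $\ell$-th edgewise subdivision \cite{EG00} is obtained by identifying each facet with $\{0\le s_1\le\dots\le s_N\le\ell\}$ and cutting along the hyperplanes $s_i\in\mathbb Z$ and $s_i-s_j\in\mathbb Z$. Within each original facet, a vertex lies in at most $(N+1)!$ new facets. Let $\Delta$ be the barycentric subdivision of the edgewise subdivision, and color the barycenter of a face by the dimension of that face. Each vertex of $\Delta$ lies in at most $D$ facets, with $D$ independent of $\ell$.

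Let $\widetilde\Delta$ be the lift of $\Delta$ to $M$, and take $\ell$ so large that its simplices have diameter at most $\eta$. Put $\LL(v)=\LL(U)$ for any lift $U$ of the vertex $v$.

\emph{The vectors.} Take one lift $U$ of each vertex. For each $F\in\LL(U)$, choose $a$ with $(U,a)\in W_F$, and choose $z(U,F)\in\R^N$ within distance $\eta$ of $a\,\widehat{\phi(F)}^\top$. Extend by $z(\gamma U,F)=\gamma z(U,F)$. The vertices of a facet of $\widetilde\Delta$ lie in distinct orbits, so all the vectors attached to them can be perturbed independently. A generic choice therefore puts them in general position, for all facets at once. Define $z_\sigma$ by reading off these vectors on one fixed lift of $\sigma$.

For a full choice, \eqref{eq:gap} is at most $2\eta$, which proves (i). For (ii), send each lift $U$ of each vertex $v$ to $z(U,F_v)$, and extend affinely over the simplices of $\widetilde\Delta$. This gives an equivariant map $f:M\to\R^N$. By general position, $f$ has no zero on the $(N-1)$-skeleton. If $f$ vanishes inside a facet, then the linear dependence among the images of its vertices, which is unique up to scaling, has positive coefficients. These images are then affinely independent. So the facet contains exactly one zero, and $f$ is a local homeomorphism there. The orbits of zeros thus correspond to the facets of $\Delta$ on which the choice is full, and (ii) follows from Theorem \ref{thm:parity}.
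\end{proof}

\subsection{A same-type lemma for piercing numbers}

The next lemma is the same-type lemma of B\'ar\'any and Valtr \cite{BV98}, with cardinality replaced by a subadditive function. We follow their proof. The bisection step is a form of Dol'nikov's extension of the ham sandwich theorem \cite{Dol92}. Put $\kappa=2^{-N2^N}$.

\begin{lemma}\label{lem:type}
Let $Z_0,\dots,Z_N$ partition a finite collection of vectors in general position in $\R^N$. Let $\nu_i$ be a monotone subadditive function on the subsets of $Z_i$, with $0\le\nu_i(S)\le|S|$. Then there are $Y_i\subset Z_i$ with
\[
\nu_i(Y_i)+2N\ge\kappa\,(\nu_i(Z_i)+2N)
\]
such that $0\in\conv\{z_0,\dots,z_N\}$ holds either for all choices $z_i\in Y_i$ or for none.
\end{lemma}

\begin{proof}
Start with $Y_i=Z_i$. We perform one step for each $J\subset\{0,\dots,N\}$ of size $N$ and each $\epsilon\in\{\pm1\}^J$.

Fix $l\in J$, and regard $S^{N-1}$ as the sphere of unit linear functionals. For $i\in J\setminus\{l\}$, let
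\[
O_i=\{f\in S^{N-1}:\nu_i(Y_i\cap\{f\le0\})<\nu_i(Y_i)/2\}.
\]
This set is open, because a small change of $f$ can only shrink $Y_i\cap\{f\le0\}$. By subadditivity, $O_i\cap(-O_i)=\emptyset$. Let $g_i(f)=\dist(f,S^{N-1}\setminus O_i)$. The Borsuk--Ulam theorem gives $f$ with $g_i(f)=g_i(-f)$ for all $i\in J\setminus\{l\}$. One of these two values is $0$, so both are, and neither $f$ nor $-f$ lies in $O_i$. After replacing $f$ by $-f$ if the index $l$ requires it, we have
\[
\nu_i(Y_i\cap\{\epsilon_if\ge0\})\ge\nu_i(Y_i)/2\qquad\text{for all }i\in J.
\]
Replace $Y_i$ by $Y_i\cap\{\epsilon_if>0\}$ for $i\in J$. Fewer than $N$ of the vectors lie in $\ker f$, so $\nu_i(Y_i)+2N$ keeps at least half of its value. Each index takes part in $N2^N$ steps, which gives the stated bound.

We may assume that the final sets $Y_i$ are nonempty. Let $|J|=N$ and $z_i\in\conv Y_i$ for $i\in J$. Every pattern of strict signs on these $N$ vectors is realized by a linear functional, so they are linearly independent. Their determinant therefore has constant sign on the connected set $\prod_{i\in J}\conv Y_i$. By Cramer's rule, these $N+1$ signs determine the signs in the linear dependence of any $z_0\in Y_0,\dots,z_N\in Y_N$. They therefore determine whether $0\in\conv\{z_0,\dots,z_N\}$.
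\end{proof}

We now apply the lemma on every facet of $\Delta$. The number of facets depends on $\F$, but the loss at a vertex depends only on $D$. Put $C=(2N+1)\kappa^{-D}$.

\begin{proposition}\label{prop:product}
Fix $\phi$, let $p\ge N+1$, and put $Q=C^{\binom{p-1}{N}}$. Let $\F_0,\dots,\F_{p-1}$ be subfamilies of $\F$, not necessarily disjoint, with $\tau(\F_i)\ge Q$. Then there are $\G_i\subset\F_i$ with $\tau(\G_i)\ge\tau(\F_i)/Q$ such that $\{G_i:i\in J\}$ is inconsistent whenever $|J|=N+1$ and $G_i\in\G_i$ for $i\in J$.
\end{proposition}

\begin{proof}
First let $p=N+1$, so that $Q=C$. Apply Proposition \ref{prop:label} to $\F$. For a vertex $v$ of color $i$, put $\mathcal Y(v)=\F_i\cap\LL(v)$. Since $\F\setminus\LL(v)$ has a $k$-transversal, $\tau(\mathcal Y(v))\ge\tau(\F_i)-1$.

Go through the facets $\sigma$ of $\Delta$ one at a time. Apply Lemma \ref{lem:type} to the collections $\{z_\sigma(v,F):F\in\mathcal Y(v)\}$, $v\in\sigma$, measuring a subcollection by the value of $\tau$ on the corresponding sets. Shrink these $N+1$ families $\mathcal Y(v)$ accordingly. Afterwards, either all choices from them are full on $\sigma$ or none is, and later shrinking preserves this. Each $\mathcal Y(v)$ is shrunk at most $D$ times. So at the end, for $v$ of color $i$,
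\[
\tau(\mathcal Y(v))\ge\kappa^D\tau(\F_i)-2N=(2N+1)\frac{\tau(\F_i)}{C}-2N\ge\frac{\tau(\F_i)}C\ge1 .
\]
We may thus pick a set from $\mathcal Y(v)$ at every vertex. By Proposition \ref{prop:label}(ii), this choice is full on some facet $\sigma$. Then all choices from the families $\mathcal Y(v)$, $v\in\sigma$, are full on $\sigma$, and they are inconsistent by Proposition \ref{prop:label}(i). Take $\G_i=\mathcal Y(v)$, where $v$ is the vertex of $\sigma$ of color $i$.

For general $p$, apply this case in turn to each set $J$ of $N+1$ indices, each time replacing the current families by the subfamilies obtained. Each index occurs $\binom{p-1}N$ times. Hence the families involved have $\tau\ge C$ before every application, and the total loss is a factor of at most $Q$.
\end{proof}

\subsection{Piercing by several flats}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi$ witness that $\F$ is $p$-consistent, and suppose that $\tau(\F)\ge pQ$, with $Q$ as above. Apply Proposition \ref{prop:product} with all $\F_i=\F$. Then $|\G_i|\ge\tau(\G_i)\ge p$, so we can choose $p$ distinct members $G_i\in\G_i$. No $N+1$ of them are consistent, a contradiction.

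Conversely, let $s$ flats meet all members of $\F$, and write them as images of affine maps $\psi_1,\dots,\psi_s:\K^k\to\K^d$. Assign to each $F$ an index $i$ and a point $\phi(F)$ with $\psi_i(\phi(F))\in F$. Among any $Ns+1$ members, some $N+1$ have the same index. They are consistent by \eqref{eq:affine}.

The last assertion is proved in Section \ref{sec:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
By truncation, we may assume that the matroid has rank at most $p$. Call $\G\subset\F$ \emph{stable} if $\tau(\G)\ge Q$ and every $\G'\subset\G$ with $\tau(\G')\ge\tau(\G)/Q$ has the same rank as $\G$. The rank can drop at most $p$ times, so every subfamily with $\tau\ge Q^{p+1}$ contains a stable one. Let $\mathcal S$ be the union of all stable subfamilies. Then $\tau(\F\setminus\mathcal S)<Q^{p+1}$.

Suppose that $\mathcal S$ contains an independent set $\{B_0,\dots,B_{p-1}\}$. Choose stable families $\F_i\ni B_i$, and let $\G_i\subset\F_i$ be given by Proposition \ref{prop:product}. By stability, $\G_i$ spans $B_i$. So in any independent set containing $B_i$, some member of $\G_i$ is not spanned by the other elements and can replace $B_i$. Doing this for $i=0,\dots,p-1$ yields an independent set of $p$ members $G_i\in\G_i$. No $N+1$ of them are consistent, a contradiction.
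\end{proof}

\subsection{Counting consistent subfamilies}

Generic linear forms are a familiar tool for fractional Helly theorems; see \cite{Kal84,BGT20,McG26}. In our setting, the following consequence of Proposition \ref{prop:label} takes the place of collapsibility or the Leray property. Let $\Bbbk$ be an infinite field of characteristic $2$.

\begin{lemma}\label{lem:span}
Let $R$ be a polynomial ring over $\Bbbk$, let $y_F\in R$ for $F\in\F$, and let $w_0,\dots,w_N\in R$ be nonzero. Suppose that for every $k$-flat $T$, each $w_i$ lies in the $\Bbbk$-span of $\{y_F:F\cap T=\emptyset\}$. Then $w_0\cdots w_N$ lies in the $\Bbbk$-span of the products $y_{F_0}\cdots y_{F_N}$ for which $\{F_0,\dots,F_N\}$ is inconsistent, with repetitions allowed.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:label}. Each list $\LL(v)$ contains all the sets missed by some flat. So for $v$ of color $i$, we can write $w_i=\sum_{F\in\LL(v)}b_{v,F}\,y_F$ with $b_{v,F}\in\Bbbk$. In the fraction field of $R$, put $\mu_v(F)=b_{v,F}\,y_F/w_i$. Then $\sum_F\mu_v(F)=1$.

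Give a choice $(F_v)_v$ at all vertices the weight $\prod_v\mu_v(F_v)$. These weights sum to $1$. Multiply each weight by the number of facets on which the choice is full; this number equals $1$ in $\Bbbk$. Summing facet by facet, and summing out the vertices outside each facet, we get
\[
1=\sum_\sigma\ \sum_{(F_v)_{v\in\sigma}\text{ full on }\sigma}\ \prod_{v\in\sigma}\mu_v(F_v).
\]
Every facet has one vertex of each color, so multiplication by $w_0\cdots w_N$ clears the denominators. The lemma now follows from Proposition \ref{prop:label}(i).
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:count}]
We begin with (b), where we may assume that all $c_i\ge1$. Let $R$ have $N+1$ groups of variables, of sizes $c_0,\dots,c_N$. For $F\in\F_i$, choose linear forms $y_F$ in the $i$-th group such that any $c_i$ of them are linearly independent. Lemma \ref{lem:span} applies whenever each $w_i$ is a variable of the $i$-th group. Take the components of multidegree $(1,\dots,1)$. We find that the products $y_{F_0}\cdots y_{F_N}$, over the inconsistent choices with $F_i\in\F_i$, span a space of dimension $c_0\cdots c_N$. This proves (b).

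In (a), the bound is $\binom nj$ when $t=n$, so let $t<n$. For $j=t+1$ the bound is $0$, and consistency passes to subfamilies, so it suffices to treat $N+1\le j\le t+1$. Let $R=\Bbbk[\theta_1,\dots,\theta_{n-j+1}]$, with graded pieces $R_i$. Call the last $n-t$ variables \emph{late}, and let $\Theta$ be the ideal generated by the other $t-j+1$. Choose distinct $\xi_F\in\Bbbk$, and put
\[
y_F=\sum_{l=0}^{n-j}\xi_F^{\,l}\,\theta_{n-j+1-l},\qquad y_\G=\prod_{F\in\G}y_F .
\]
By Vandermonde's determinant, any $n-j+1$ of the $y_F$ span $R_1$, and any $n-t$ of them span $(R/\Theta)_1$.

If $|\G|<j$, then the forms $y_F$ with $F\notin\G$ span $R_1$. By induction, every multiple of $y_\G$ in $R_j$ is a linear combination of the $y_{\mathcal H}$ with $\mathcal H\supset\G$ and $|\mathcal H|=j$. Taking $\G=\emptyset$ and noting that $\dim R_j=\binom nj$, we see that the $y_{\mathcal H}$ with $|\mathcal H|=j$ form a basis of $R_j$. Let $I$ be the ideal generated by the $y_\G$ with $\G$ inconsistent. The same observation shows that $I_j$ is spanned by the basis elements with $\mathcal H$ inconsistent. The number of consistent subfamilies of size $j$ is therefore $\dim R_j/I_j$.

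Every flat misses at least $n-t$ sets. By Lemma \ref{lem:span}, applied in $R/\Theta$, every product of $N+1$ late variables lies in $I+\Theta$. Hence a monomial with more than $N$ late factors is congruent modulo $I$ to a combination of monomials of the same degree with fewer late factors. It follows that $R_j/I_j$ is spanned by the monomials
\[
\theta_{s_1}\cdots\theta_{s_j},\qquad s_1\le\dots\le s_j,\quad s_{j-N}\le t-j+1 .
\]
Send such a monomial to $\{s_1,s_2+1,\dots,s_j+j-1\}$. This is a bijection onto the $j$-subsets of $\{1,\dots,n\}$ with at most $N$ elements larger than $t-N$. The number of these subsets is the bound in (a).
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

It remains to prove the last assertions of Theorems \ref{thm:main} and \ref{thm:count}(a). We transfer the usual extremal example for points, hyperplanes in general position, to the space of affine maps $B:\K^k\to\K^m$. This space has real dimension $N$.

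The functionals $B\mapsto\re(a^\top B(v))$, for $v\in\K^k$ and $a\in\K^m$, span the real dual space and depend polynomially on the real coordinates of $(v,a)$. Choose $(v_i,a_i,b_i)\in\K^k\times\K^m\times\R$ generically for $1\le i\le n-t+N$. Then any $N$ of the equations
\[
\re(a_i^\top B(v_i))=b_i
\]
have exactly one common solution, no $N+1$ have a common solution, and any $k+1$ of the $v_i$ are affinely independent. Let $\Omega\subset\K^k\times\K^m=\K^d$ be a closed ball containing $(0,B(0))$ and all $(v_i,B(v_i))$ for each of these finitely many solutions $B$. Let $\F$ consist of $t-N$ copies of $\Omega$, with $\phi(\Omega)=0$, and the sets
\[
G_i=\{(v_i,w)\in\Omega:\re(a_i^\top w)=b_i\},\qquad \phi(G_i)=v_i .
\]

A $k$-flat meeting $N+1$ of the $G_i$ would project onto $\K^k$. It would then be the graph of an affine map solving $N+1$ of the equations, which is impossible. So no $k$-flat meets more than $t$ members of $\F$. On the other hand, a subfamily containing at most $N$ of the $G_i$ is consistent by \eqref{eq:affine}, with $\psi(v)=(v,B(v))$ for a suitable solution $B$. This gives equality in Theorem \ref{thm:count}(a) for every $j$.

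Finally, take $t=N$. Then every $N$ members of $\F$ are consistent, while $\tau(\F)\ge n/N$ is arbitrarily large. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:count}. \qed

\end{document}
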